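\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Logarithmic small cap decoupling for the parabola\\ without wave packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Johnsrude's theorem that $\ell^qL^p$ small cap decoupling for the parabola loses only a power of $\log R$. The proof covers the full range $\frac3p+\frac1q\le1$ and lowers the power from $18+3p$ to $14+2p$. It rests on a truncated form of the $L^4$ square function estimate. The multiscale pruning of wave packets is replaced by one grouping of the caps and one high/low splitting.
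\end{abstract}

\section{Introduction}

In this note we show that small cap decoupling for $\mathbb P^1=\{(t,t^2):|t|\le1\}$, with a polylogarithmic constant, follows from two elementary $L^4$ computations once the caps have been grouped suitably.

The problem was posed by Demeter, Guth and Wang \cite{DGW}. Let $R>2$ and $\beta\in[\frac12,1]$. Vertical strips of width $R^{-\beta}$ cut the neighborhood $\mathcal N_{R^{-1}}(\mathbb P^1)$ into caps $\gamma$. Define $f_\gamma$ by $\widehat{f_\gamma}=1_\gamma\hat f$. For $p,q\in[1,\infty)$, let $D_{p,q}(R;\beta)$ be the least constant such that
\[
\|f\|_{L^p(\R^2)}^p\le D_{p,q}(R;\beta)\Big(\sum_\gamma\|f_\gamma\|_{L^p(\R^2)}^q\Big)^{p/q}
\]
for all Schwartz $f$ with $\supp\hat f\subseteq\mathcal N_{R^{-1}}(\mathbb P^1)$.

For the canonical caps, $\beta=\frac12$, Bourgain and Demeter \cite{BD} proved that $D_{6,2}\lesssim_\eps R^\eps$, and Guth, Maldague and Wang \cite{GMW} reduced this to a power of $\log R$. Following the sharp discrete estimates of \cite{DFGGL,LY}, Du \cite{Du1,Du2} recently obtained $D_{6,2}\lesssim\log R$, which matches Bourgain's lower bound \cite{B}. A different route to $\ell^2L^6$ decoupling is taken in \cite{CDW}. For $\beta>\frac12$, the sharp powers of $R$ were found, up to a factor $R^\eps$, in \cite{DGW} when $q=p$ and by Fu, Guth and Maldague \cite{FGM} when $\frac3p+\frac1q\le1$.

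We prove the following.

\begin{theorem}[Small cap decoupling with logarithmic loss]\label{main}
There is an absolute constant $C$ such that, whenever $\frac3p+\frac1q\le1$, $R>2$ and $\beta\in[\frac12,1]$,
\[
D_{p,q}(R;\beta)\le C^p(\log R)^{14+2p}\Big(R^{\beta(p-\frac pq-1)-1}+R^{p\beta(\frac12-\frac1q)}\Big).
\]
\end{theorem}

With $18+3p$ in place of $14+2p$, this is the main theorem of Johnsrude \cite[Theorem 1.1]{J}. Both powers of $R$ are necessary \cite{FGM}. The power of the logarithm is not optimal, as \cite{Du2} shows in the canonical case.

The proof in \cite{J} is the only earlier one we know that has a logarithmic loss in this range. It passes through the amplitude-dependent wave envelope estimate of Guth and Maldague \cite{GM}. That estimate is proved by pruning wave envelopes at about $\log R$ successive scales, with Gevrey-class cutoffs to control the tails. The arguments of \cite{GMW,FGM,Du1} also prune at many scales. Our auxiliary estimate is a simpler one, in which a single square function appears. Write $y_+=\max(y,0)$ and
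\[
\Omega(t,\delta,h)=\{\xi\in\R^2:|\xi_1-t|\le\delta,\ |\xi_2-\xi_1^2|\le h\}.
\]

\begin{theorem}[Truncated square function estimate]\label{trunc}
There is an absolute constant $c_0>0$ with the following property. Let $L\ge1$ be an integer, and let $t_0\in\R$, $\delta>0$, $K\ge1$. For $0\le n<2^L$, let $f_n\in L^2(\R^2)$ have Fourier support in $\Omega(t_0+n\delta,\delta,24\delta^2)$. If at most $K$ of the $f_n$ are nonzero, then for all $\alpha>0$,
\[
\alpha^4\Big|\Big\{\Big|\sum_nf_n\Big|>\alpha\Big\}\Big|\lesssim L^5\int_{\R^2}\Big(\sum_n|f_n|^2-\frac{c_0\alpha^2}{L^2K}\Big)_+^2 .
\]
\end{theorem}

Without the subtracted term, this is a weak form of the C\'ordoba--Fefferman inequality \cite{C,F}. The subtracted term will cancel the low-frequency part of the square function. As a result, the proof of Theorem \ref{main} needs no wave packet decomposition, pruning, parabolic rescaling or tail estimates. It quotes no restriction, Kakeya or decoupling theorem.

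Several ingredients are borrowed. Theorem \ref{trunc} is proved by the broad/narrow method of Bourgain and Guth \cite{BG}, of which \cite{GMW} has a version with logarithmic loss, together with the local bilinear estimate (compare \cite[Theorem 15]{FGM}). The high/low splitting of a square function is taken from \cite{GMW,FGM}. The observation that $|f|^2\le K\sum|f_n|^2$ can force the high part to dominate is the ``weak high-domination'' of \cite{GM}. The form of Proposition \ref{level}, and the arithmetic of exponents that follows it, come from \cite{FGM}. What we add is the formulation of Theorem \ref{trunc} and the stopping time in Proposition \ref{level}, which acts on the set of caps and leaves the functions unchanged.

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$, and $X\lesssim_pY$ if $|X|\le C^pY$, where $C$ is an absolute constant. Lebesgue measure is denoted by $|\cdot|$, and $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$.

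Section \ref{infra} contains an overview, the notation and the high/low lemma. Theorem \ref{trunc} is proved in Section \ref{truncproof} and Theorem \ref{main} in Section \ref{mainproof}. Section \ref{appendix} is an appendix, not needed for Theorem \ref{main}. It shows that the wave envelope estimate of \cite{J} also follows from Theorem \ref{trunc}.

\section{Infrastructure for the proofs}\label{infra}

\subsection{Overview of the argument}

In this sketch we ignore logarithms. Suppose that $M$ of the $f_\gamma$ are nonzero and that each is bounded by $1$. We want to bound $|\{|f|>\alpha\}|$. For $\alpha^2\lesssim M$ the $L^2$ estimate is enough.

For larger $\alpha$, let $K$ be a small multiple of $\alpha^2/M$. Group the caps into $K$ arcs $\tau$, each holding about $M/K$ of the nonzero $f_\gamma$, and expand $g=\sum_\tau|f_\tau|^2$ in terms of the $f_\gamma$. The terms near the diagonal add up to $O(M)$, which is less than the quantity $\alpha^2/K$ subtracted in Theorem \ref{trunc}. Only the off-diagonal terms survive, and Plancherel's theorem bounds these. The outcome is
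\[
\alpha^4|\{|f|>\alpha\}|\lessapprox\Big(\frac{M^2}{\alpha^2}+R^{2\beta-1}\Big)\sum_\gamma\|f_\gamma\|_2^2 ,
\]
from which Theorem \ref{main} follows by dyadic decomposition.

Theorem \ref{trunc} requires arcs of equal length, while the nonzero $f_\gamma$ may be unevenly spread. We therefore use the maximal dyadic arcs that hold few enough of them, and treat each length separately.

\subsection{Initial notation}

Fix an integer $L\ge1$. Indices $n$ always satisfy $0\le n<2^L$. A \emph{$(\delta,h)$-family} is a sequence $(f_n)$ in $L^2(\R^2)$ such that, for some $t_0\in\R$,
\[
\supp\widehat{f_n}\subseteq\Omega(t_n,\delta,h),\qquad t_n=t_0+n\delta .
\]
These functions are bounded and continuous. Their Fourier supports overlap at most three times, so
\begin{equation}\label{cheb}
\alpha^2\Big|\Big\{\Big|\sum_nf_n\Big|>\alpha\Big\}\Big|\le3\sum_n\|f_n\|_2^2 .
\end{equation}
An index $n$ is \emph{active} if $f_n\not\equiv0$. For a set $I$ of indices we put $f_I=\sum_{n\in I}f_n$.

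For $0\le k\le L$, the \emph{block} of \emph{level} $k$ and \emph{position} $a\in\{0,\dots,2^{L-k}-1\}$ is the set $I=\{n:a2^k\le n<(a+1)2^k\}$. Let $t_I$ be the mean of the $t_n$ over $I$. Then $|t_n-t_I|+\delta\le2^k\delta$ for $n\in I$. Hence the sums $f_I$ over the blocks of level $k$, listed by position and followed by zeros, form a $(2^k\delta,h)$-family.

The curvature of the parabola enters through the following observation.

\begin{lemma}[Curvature lemma]\label{curv}
Fix $\xi\in\R^2$ with $\xi_1\ne0$. If $\eta$ and $\eta-\xi$ both lie in $\{\zeta:|\zeta_2-\zeta_1^2|\le h\}$, then $\eta_1$ lies in an interval of length $2h/|\xi_1|$ whose center depends only on $\xi$.
\end{lemma}

\begin{proof}
Subtracting the two conditions gives $|\xi_2+\xi_1^2-2\xi_1\eta_1|\le2h$.
\end{proof}

\subsection{Square functions}

\begin{lemma}[High/low lemma]\label{highlow}
Let $(f_n)$ be a $(\delta,h)$-family with $\|f_n\|_\infty\le1$ and at most $M$ active indices. Let $\mathcal T$ be a collection of disjoint blocks, each containing at most $m$ active indices. Then
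\[
\int\Big(\sum_{\tau\in\mathcal T}|f_\tau|^2-5M\Big)_+^2\lesssim\Big(m+\frac{Lh}{\delta^2}\Big)\sum_{\tau\in\mathcal T}\sum_{n\in\tau}\|f_n\|_2^2 .
\]
\end{lemma}

\begin{proof}
Expand $\sum_\tau|f_\tau|^2$ as the sum of $f_n\overline{f_{n'}}$ over pairs of active indices lying in a common $\tau$. At most $5M$ pairs have $|n-n'|\le2$. Let $\mathcal P$ be the set of remaining pairs, and let $H=\sum_{\mathcal P}f_n\overline{f_{n'}}$. The integral in the statement is then at most $\|H\|_2^2$.

For $(n,n')\in\mathcal P$, the Fourier support of $f_n\overline{f_{n'}}$ lies in $\Omega(t_n,\delta,h)-\Omega(t_{n'},\delta,h)$. On this set $|\xi_1-(n-n')\delta|\le2\delta$, and so $|\xi_1|\ge|n-n'|\delta/3$. A given $\xi$ lies in $O(1+h/(\delta|\xi_1|))$ of these sets. Indeed, Lemma \ref{curv} leaves that many choices of $n$, and each $n$ leaves at most five choices of $n'$. By Cauchy--Schwarz and Plancherel,
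\begin{equation}\label{high}
\|H\|_2^2\lesssim\sum_{(n,n')\in\mathcal P}\Big(1+\frac{h}{\delta^2|n-n'|}\Big)\|f_nf_{n'}\|_2^2 .
\end{equation}
Now use $\|f_nf_{n'}\|_2\le\|f_n\|_2$ and sum over $n'$.
\end{proof}

\section{Proof of Theorem \ref{trunc}}\label{truncproof}

In this section $(f_n)$ is a $(\delta,24\delta^2)$-family with at most $K$ active indices. Put $g=\sum_n|f_n|^2$ and $g_Y=\sum_{n\in Y}|f_n|^2$. Two blocks form a \emph{separated pair} if they have the same level and their positions differ by at least $5$ and at most $9$.

\subsection{Bounding the broad sets}

\begin{proposition}[Broad bound]\label{broad}
There is an absolute constant $c\in(0,\frac12]$ such that, for every separated pair $I,I'$ and every $\lambda>0$, the set $X=\{|f_I|>\lambda\}\cap\{|f_{I'}|>\lambda\}$ satisfies
\[
\lambda^4|X|\lesssim\int(g_{I\cup I'}-\mu)_+^2,\qquad\mu=c\lambda^2/K .
\]
\end{proposition}

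\begin{proof}
Let $k$ be the level of the pair, and put $\sigma=2^k\delta$ and $t=t_I$. Consider the parallelograms
\[
P=\{\zeta:|\zeta_1|\le\delta,\ |\zeta_2-2t\zeta_1|\le\delta\sigma\},\qquad
P^*=\Big\{x:|x_1+2tx_2|\le\frac1{12\delta},\ |x_2|\le\frac1{12\delta\sigma}\Big\}.
\]
Then $|P|=4\delta^2\sigma$, $|P||P^*|=\frac19$, and $|x\cdot\zeta|\le\frac16$ for $x\in P^*$ and $\zeta\in P$. Define $\psi$ by $\hat\psi=|P|^{-1/2}1_P$. Thus $\|\psi\|_2=1$, and $|\psi|\ge\frac12|P|^{1/2}$ on $P^*$. For $z\in\R^2$ put
\[
\psi_z=\psi(\cdot-z),\qquad u=\psi_zf_I,\qquad v=\psi_zf_{I'},\qquad G(z)=\int g_{I\cup I'}|\psi_z|^2 .
\]

Let $n\in I\cup I'$, $\eta\in\supp\widehat{f_n}$ and $\zeta\in P$. Since $|\eta_1-t|\le10\sigma$, the quantity
\[
(\eta_2+\zeta_2)-(\eta_1+\zeta_1)^2=(\eta_2-\eta_1^2)+(\zeta_2-2t\zeta_1)-2(\eta_1-t)\zeta_1-\zeta_1^2
\]
is at most $46\delta\sigma$ in absolute value. So $\psi_zf_n$ has Fourier support in $\Omega(t_n,2\delta,46\delta\sigma)$. These sets overlap at most five times, whence $\|u\|_2^2,\|v\|_2^2\le5G(z)$. Each of them has area $O(|P|)$, and $\hat u$ is supported in at most $K$ of them. By Cauchy--Schwarz,
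\begin{equation}\label{sup}
\|u\|_\infty^2\le\|\hat u\|_1^2\lesssim K|P|\,G(z).
\end{equation}

Next consider $\widehat{u\bar v}(\xi)=\int\hat u(\eta)\overline{\hat v(\eta-\xi)}\,d\eta$. Where the integrand is nonzero we have $|\eta_1-t_I|\le2\sigma$ and $|\eta_1-\xi_1-t_{I'}|\le2\sigma$, so $|\xi_1|\ge\sigma$. For fixed $\xi$, Lemma \ref{curv} then confines $\eta_1$ to an interval of length $92\delta$, and hence $\eta$ to a set of area $O(|P|)$. By Cauchy--Schwarz and Plancherel,
\begin{equation}\label{bil}
\|uv\|_2^2\lesssim|P|\,\|u\|_2^2\|v\|_2^2\lesssim|P|\,G(z)^2 .
\end{equation}

On $X\cap(z+P^*)$, both $|u|$ and $|v|$ exceed $\frac12\lambda|P|^{1/2}$. If this set is nonempty and $c$ is small enough, then \eqref{sup} gives $G(z)\ge2\mu$, that is, $G(z)\le2(G(z)-\mu)_+$. Therefore \eqref{bil} gives, for every $z$,
\[
\lambda^4|P|\,|X\cap(z+P^*)|\lesssim(G(z)-\mu)_+^2\le\int(g_{I\cup I'}-\mu)_+^2|\psi_z|^2 .
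\]
The last step is Jensen's inequality for the probability measure $|\psi_z|^2dx$. Integrating in $z$ finishes the proof.
\end{proof}

\subsection{Broad/narrow analysis}

\begin{lemma}[Broad/narrow lemma]\label{bn}
Suppose that $|\sum_nf_n(x)|>10L\lambda$. Then either $|f_n(x)|>\lambda$ for some $n$, or $|f_I(x)|>\lambda$ and $|f_{I'}(x)|>\lambda$ for some separated pair $I,I'$.
\end{lemma}

\begin{proof}
Suppose that neither holds. Call a block \emph{heavy} if $|f_I(x)|>\lambda$ for every block $I$ containing it, itself included. The block of level $L$ is heavy, and no block of level $0$ is.

At each level, the positions of the heavy blocks differ by at most $4$. Indeed, if this holds at level $k+1$, then at level $k$ they differ by at most $9$, and differences from $5$ to $9$ have been excluded. So each level has at most five heavy blocks.

The maximal non-heavy blocks partition the indices. Each is half of a heavy block, so there are at most $10L$ of them, and each satisfies $|f_I(x)|\le\lambda$. This contradicts the hypothesis.
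\end{proof}

\begin{proof}[Proof of Theorem \ref{trunc}]
Let $\lambda=\alpha/(10L)$, $\mu=c\lambda^2/K$ and $\Phi(y)=(y-\mu)_+^2$. Since $\mu\le\lambda^2/2$, we have $\lambda^4|\{|f_n|>\lambda\}|\le4\int\Phi(|f_n|^2)$. With Lemma \ref{bn} and Proposition \ref{broad}, this gives
\[
\lambda^4\Big|\Big\{\Big|\sum_nf_n\Big|>\alpha\Big\}\Big|\lesssim\int\sum_Y\Phi(g_Y),
\]
where $Y$ runs over the singletons and the unions of separated pairs. As $\Phi$ is convex and $\Phi(0)=0$, we have $\Phi(g_Y)\le(g_Y/g)\Phi(g)$ wherever $g>0$. Each index lies in $O(L)$ of the sets $Y$, so $\sum_Y\Phi(g_Y)\lesssim L\Phi(g)$. The theorem follows with $c_0=c/100$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

Put $N=R^\beta$ and $\Lambda=N^2/R$, so that $1\le\Lambda\le N$. Let $L$ be the least integer such that there are at most $2^L$ caps $\gamma$. Then $N\le2^L\le10N$ and $1\le L\lesssim\log R$. We begin with a superlevel set estimate for bounded pieces.

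\begin{proposition}[Superlevel set estimate]\label{level}
Let $(f_n)$ be a $(1/N,6/R)$-family with $\|f_n\|_\infty\le1$ and at most $M$ active indices, where $1\le M\le2^L$. Put $E=\sum_n\|f_n\|_2^2$ and $U_\alpha=\{|\sum_nf_n|>\alpha\}$. Then for all $\alpha>0$,
\[
|U_\alpha|\lesssim L^{13}\big(M^2\alpha^{-6}+\Lambda\alpha^{-4}\big)E .
\]
\end{proposition}

\begin{proof}
Let $\alpha'=\alpha/(L+1)$, and define $K$ and $m$ by
\[
\frac{c_0\alpha'^2}{L^2K}=5M,\qquad m=\frac{2M}K+\Lambda .
\]
If $K<1$, then $\alpha^2\lesssim L^4M$, and the claim follows from \eqref{cheb}. Assume that $K\ge1$.

Consider the blocks that are maximal among those containing at most $m$ active indices. Since $m\ge1$, they partition the indices. Let $\mathcal T_k$ consist of those of level $k$. We claim that if $\mathcal T_k$ is nonempty, then
\[
\#\mathcal T_k\le K\qquad\text{and}\qquad2^{k+1}\ge\Lambda .
\]
This is clear for $k=L$. For $k<L$, each member of $\mathcal T_k$ is half of a block of level $k+1$ with more than $m$ active indices. Hence $\#\mathcal T_k\le2M/m\le K$ and $2^{k+1}>m\ge\Lambda$.

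The width $\delta=2^k/N$ therefore satisfies $24\delta^2\ge6\Lambda^2/N^2\ge6/R$. So Theorem \ref{trunc} applies to the functions $f_\tau$, $\tau\in\mathcal T_k$, with zero assigned to the other blocks of level $k$. Together with Lemma \ref{highlow}, applied to the original family, it yields
\[
\alpha'^4\Big|\Big\{\Big|\sum_{\tau\in\mathcal T_k}f_\tau\Big|>\alpha'\Big\}\Big|
\lesssim L^5\int\Big(\sum_{\tau\in\mathcal T_k}|f_\tau|^2-5M\Big)_+^2
\lesssim L^5(m+L\Lambda)\sum_{\tau\in\mathcal T_k}\sum_{n\in\tau}\|f_n\|_2^2 .
\]
The sets on the left, for $0\le k\le L$, cover $U_\alpha$. Summing over $k$ gives $\alpha^4|U_\alpha|\lesssim L^9(m+L\Lambda)E$. It remains to note that $m\lesssim L^4M^2\alpha^{-2}+\Lambda$.
\end{proof}

From now on $\frac3p+\frac1q\le1$. The sum of powers of $R$ in Theorem \ref{main} is
\[
D=\Lambda N^{p-3-\frac pq}+N^{\frac p2-\frac pq}.
\]
Since $p-3-\frac pq\ge0$, we have $D\ge1$.

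\begin{corollary}\label{weak}
In the setting of Proposition \ref{level}, put $B=DM^{\frac pq-1}$. Then $1\lesssim_pB$ and $\alpha^p|U_\alpha|\lesssim_pL^{13}BE$.
\end{corollary}

\begin{proof}
Note that $q\ge2$ if $p\le6$, and $q\ge p$ if $p\le4$. Since $M\le10N$, it follows that
\[
\Lambda M^{p-4}\lesssim_pB,\qquad M^{\frac p2-1}\lesssim_pB\ \text{ if }p\le6,\qquad N^{\frac p2-1}\lesssim_pB\ \text{ if }p\le4 .
\]
In particular $1\lesssim_pB$. We may assume $\alpha\le M$, as otherwise $U_\alpha$ is empty. By \eqref{cheb} and Proposition \ref{level}, it suffices to show that one of
\[
a=\alpha^{p-2},\qquad b=M^2\alpha^{p-6}+\Lambda\alpha^{p-4}
\]
is $\lesssim_pB$.
\begin{itemize}
\item If $p\le4$, then $a\le N^{p/2-1}$ when $\alpha^2\le N$, and $b\lesssim N^{p/2-1}$ otherwise.
\item If $4\le p\le6$, then $a\le M^{p/2-1}$ when $\alpha^2\le M$, and $b\le M^{p/2-1}+\Lambda M^{p-4}$ otherwise.
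\item If $p\ge6$, then $b\le2\Lambda M^{p-4}$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
List the caps from left to right as $\gamma_0,\gamma_1,\dots$, so that $|\xi_1-t_n|\le\frac1{2N}$ on $\gamma_n$, where $t_n=t_0+n/N$. Let $f_n=f_{\gamma_n}$, and let $f_n=0$ for any remaining indices. On each cap, $|\xi_2-\xi_1^2|\le\frac7{2R}$.

Fix a smooth $\phi$ that equals $1$ on $[-\frac12,\frac12]\times[-4,4]$ and is supported in $[-1,1]\times[-5,5]$. Put
\begin{equation}\label{phi}
\phi_n(\xi)=\phi\big(N(\xi_1-t_n),\,R(\xi_2-2t_n\xi_1+t_n^2)\big).
\end{equation}
We have $\xi_2-2t_n\xi_1+t_n^2=(\xi_2-\xi_1^2)+(\xi_1-t_n)^2$ and $N^{-2}\le R^{-1}$. Hence $\phi_n=1$ on $\gamma_n$ and $\supp\phi_n\subseteq\Omega(t_n,1/N,6/R)$. Also $\|\phi_n^\vee\|_1=\|\phi^\vee\|_1=:A\ge1$.

\smallskip
\emph{Step 1: splitting by amplitude.} Let $\Gamma$ be a set of $M\ge1$ indices, and let $B=DM^{p/q-1}$. We claim that
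\begin{equation}\label{sparse}
\|f_\Gamma\|_p^p\lesssim_pL^{14+p}B\sum_{n\in\Gamma}\|f_n\|_p^p .
\end{equation}
For an interval $S$, let $F_S=\sum_{n\in\Gamma}\phi_n^\vee*(f_n1_{\{|f_n|\in S\}})$. Its summands form a $(1/N,6/R)$-family. Choose an integer $1\le J\lesssim L$ with $2^J\ge AM$. Given $\alpha>0$, put $\lambda_j=2^{-j}\alpha$. Then
\[
f_\Gamma=F_{(\alpha,\infty)}+\sum_{j=0}^{J-1}F_{(\lambda_{j+1},\lambda_j]}+F_{[0,\lambda_J]} .
\]
The last term is bounded by $AM\lambda_J\le\alpha$. Apply \eqref{cheb} to the first term, and apply Corollary \ref{weak} to $F_{(\lambda_{j+1},\lambda_j]}/(A\lambda_j)$ at height $\alpha/(JA\lambda_j)$. We obtain
\[
\alpha^p|\{|f_\Gamma|>3\alpha\}|\lesssim_p\sum_{n\in\Gamma}\Big(\alpha^{p-2}\int_{|f_n|>\alpha}|f_n|^2+L^{13+p}B\sum_{j=0}^{J-1}\int_{\lambda_{j+1}<|f_n|\le\lambda_j}|f_n|^p\Big).
\]
Integrate against $d\alpha/\alpha$. The first term in the parentheses gives $\|f_n\|_p^p/(p-2)$, and each of the $J$ integrals in the second gives $(\log2)\|f_n\|_p^p$. Since $p>3$ and $1\lesssim_pB$, this proves \eqref{sparse}.

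\smallskip
\emph{Step 2: splitting by norm.} Normalize so that $\sum_n\|f_n\|_p^q=1$. For $0\le i<L$, let $\Gamma_i$ be the set of $n$ with $2^{-i-1}<\|f_n\|_p\le2^{-i}$. Then $\#\Gamma_i\le2^{(i+1)q}$, so \eqref{sparse} gives
\[
\|f_{\Gamma_i}\|_p^p\lesssim_pL^{14+p}D\,(\#\Gamma_i)^{p/q}2^{-ip}\lesssim_pL^{14+p}D .
\]
Each remaining $f_n$ has norm at most $2^{-L}$, so their sum has norm at most $1$. The triangle inequality now gives $\|f\|_p^p\lesssim_pL^{14+2p}D$, which is the theorem.
\end{proof}

\section{Appendix: The wave envelope estimate}\label{appendix}

Although we did not need it, the auxiliary theorem of \cite{J} can also be recovered. Take $\beta=\frac12$ and $\delta=R^{-1/2}$, and let $L,f_n,t_n,\phi_n$ be as in the proof of Theorem \ref{main}. Let $\ell$ be the largest integer with $2^\ell\delta\le1$. Only blocks of level at most $\ell$ are considered below, and there are $O(1)$ blocks of level $\ell$. Assume $f\not\equiv0$, and let $K_j$ be the number of blocks $\tau$ of level $j$ with $f_\tau\not\equiv0$. These are the blocks of level $j$ that contain an active index.

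For $\tau$ of level $j$, tile the plane by rectangles $U$ of size $2^j\delta R\times R$ with long side parallel to $(-2t_\tau,1)$. Write $\langle\cdot\rangle_U$ for the average over $U$, and let $g_\tau=\sum_{n\in\tau}|f_n|^2$. Given $\alpha>0$, let $\mathcal G_\tau$ be the set of tiles with
\[
\langle g_\tau\rangle_U\ge c_1\alpha^2L^{-4}K_j^{-2}.
\]

\begin{theorem}[Wave envelope estimate]\label{env}
If $c_1>0$ is a small enough absolute constant, then
\[
\alpha^4|\{|f|>\alpha\}|\lesssim L^{10}W,\qquad\text{where }W=\sum_\tau W_\tau,\quad W_\tau=\sum_{U\in\mathcal G_\tau}|U|\langle g_\tau\rangle_U^2 .
\]
\end{theorem}

This is \cite[Theorem 1.2]{J}, with the logarithmic exponents $20$ and $8$ lowered to $10$ and $4$. The decomposition below is a one-step version of the pruning in \cite{GM}, and the overlap count behind \eqref{kak} is that of \cite{GWZ}.

\begin{proof}
Let $k_n(x)$ be the least $j$ such that $x\notin\bigcup\mathcal G_\tau$, where $\tau$ is the block of level $j$ containing $n$. If there is no such $j\le\ell$, put $k_n(x)=\ell+1$. Fix $0\le k\le\ell+1$ and a residue class modulo $3$. Let $v_n=f_n1_{\{k_n=k\}}$ for $n$ in this class and $v_n=0$ otherwise. Put
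\[
F_n=\phi_n^\vee*v_n,\qquad F=\sum_nF_n,\qquad Q_Y=\sum_{n\in Y}|F_n|^2,\qquad Q=\sum_n|F_n|^2 .
\]
Then $(F_n)$ is a $(\delta,6\delta^2)$-family, and $f$ is the sum of the $3(\ell+2)$ functions $F$ so obtained. With $\alpha'=\alpha/(3\ell+6)$, it suffices to prove that
\begin{equation}\label{goal}
\alpha'^4|\{|F|>\alpha'\}|\lesssim L^5W .
\end{equation}

\emph{Step 1: averages over envelopes.} By \eqref{phi}, the Fourier support of $|F_n|^2$ lies in
\begin{equation}\label{tube}
\{\xi:|\xi_1|\le2\delta,\ |\xi_2-2t_n\xi_1|\le10\delta^2\}.
\end{equation}
Fix $\chi\in C_c^\infty(\R)$ with $1_{[-2,2]}\le\chi\le1$, and let $\Pi_j$ be the Fourier multiplier with symbol $\chi(2^j\xi_1/\delta)$. For $\tau$ of level $j$, define
\[
\|x\|_\tau=2^{-j}\delta|x_1+2t_\tau x_2|+\delta^2|x_2|,\qquad w_\tau(x)=2^{-j}\delta^3(1+\|x\|_\tau)^{-3}.
\]
Then $\|w_\tau\|_1\lesssim1$, and $w_\tau$ varies by a bounded factor on each translate of a tile.

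Let $n\in\tau$. Replacing $t_\tau$ by $t_n$ changes $\|x\|_\tau$ by at most a factor $2$. On \eqref{tube}, the symbol of $\Pi_j$ agrees with $\chi(2^j\xi_1/\delta)\chi((\xi_2-2t_n\xi_1)/(5\delta^2))$, whose inverse Fourier transform is $O(w_\tau)$. By Cauchy--Schwarz, $|F_n|^2\lesssim|v_n|^2*|\phi_n^\vee|$. Moreover $|\phi_n^\vee|*w_\tau\lesssim w_\tau$, because $w_\tau(x-y)\le w_\tau(x)(1+\|y\|_\tau)^3$ and $\int|\phi_n^\vee(y)|(1+\|y\|_\tau)^3dy\lesssim1$. Hence
\[
|\Pi_jQ_\tau|\lesssim\Big(\sum_{n\in\tau}|v_n|^2\Big)*w_\tau\lesssim\Big(\sum_U\Big\langle\sum_{n\in\tau}|v_n|^2\Big\rangle_U1_U\Big)*w_\tau .
\]
For $n\in\tau$, the function $v_n$ vanishes off $\bigcup\mathcal G_\tau$ if $j<k$, and vanishes on $\bigcup\mathcal G_\tau$ if $j=k$. By Young's inequality,
\begin{equation}\label{avg}
\|\Pi_jQ_\tau\|_2^2\lesssim W_\tau\quad(j<k),\qquad\qquad\|\Pi_kQ_\tau\|_\infty\lesssim c_1\alpha^2L^{-4}K_k^{-2}\quad(j=k).
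\end{equation}
If $k=0$, then since $\Pi_0|F_n|^2=|F_n|^2$, the second bound gives $|F|\le\alpha'$ for small $c_1$. So assume $k\ge1$.

\smallskip
\emph{Step 2: high frequencies.} Suppose $2^{-j}\delta<|\xi_1|\le2^{1-j}\delta$. Then the symbol of $\Pi_j$ equals $1$ at $\xi$, and by \eqref{tube} only $O(1)$ blocks $\tau$ of level $j$ have $\widehat{Q_\tau}(\xi)\ne0$. Summing over $0\le j<k$ and using \eqref{avg}, we find that for every union $Y$ of blocks of level $k-1$,
\begin{equation}\label{kak}
\int_{|\xi_1|>2^{1-k}\delta}|\widehat{Q_Y}|^2\lesssim\sum_{\tau\subseteq Y}W_\tau .
\end{equation}
On the remaining frequencies the symbol of $\Pi_{k-1}$ equals $1$. So if $Y$ is a union of $O(1)$ blocks of level $k-1$, then \eqref{avg} and \eqref{kak} give
\begin{equation}\label{full}
\|Q_Y\|_2^2\lesssim\sum_{\tau\subseteq Y}W_\tau .
\end{equation}

Let $\mathcal T$ be the set of blocks of level $k$ if $k\le\ell$, and let its only member be the set of all indices if $k=\ell+1$. Write $\sum_{Y\in\mathcal T}|F_Y|^2=Q+H$. Distinct active indices of $(F_n)$ differ by at least $3$, and \eqref{high} was derived without any $L^\infty$ hypothesis. Hence \eqref{high} and \eqref{full} give
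\[
\|H\|_2^2\lesssim\sum_{Y\in\mathcal T}\|Q_Y\|_2^2\lesssim W .
\]

\emph{Step 3: conclusion.} If $k=\ell+1$, we have shown that $\|F\|_4^4=\|Q+H\|_2^2\lesssim W$, and \eqref{goal} follows. If $k\le\ell$, then \eqref{kak} gives $\|Q-\Pi_kQ\|_2^2\lesssim W$, while \eqref{avg} gives $|\Pi_kQ|\le c_0\alpha'^2/(L^2K_k)$ for small $c_1$. Theorem \ref{trunc}, applied to $(F_Y)_{Y\in\mathcal T}$ with $K=K_k$, now yields
\[
\alpha'^4|\{|F|>\alpha'\}|\lesssim L^5\|Q-\Pi_kQ+H\|_2^2\lesssim L^5W .\qedhere
\]
\end{proof}

\end{document}
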